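\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{E_k^{\rm ext}}
\newcommand{\Pp}{\mathcal P}

\begin{document}

\title[A sharp energy inequality for the equator map]{A sharp inequality for the equator map and the minimality of $x/|x|$ for higher order energy functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2k+1$ and let $u^*(x)=(x/|x|,0)$ be the equator map of the unit ball $B^n$. Fardoun, Montaldo and Ratto proved that $u^*:B^n\to\s^n$ minimizes the extrinsic $k$-energy precisely when an explicit polynomial $\Pp_k(n)$ is nonnegative. We strengthen this to an energy inequality, with the best constant, which holds whatever the sign of $\Pp_k(n)$ and involves only the component of a competitor normal to the equator. It implies that $x/|x|:B^n\to\s^{n-1}$ is the unique minimizer of the extrinsic $k$-energy for every $k$ and every $n\geq 2k+1$. Thus the theorem of Brezis--Coron--Lieb and Lin holds at all orders. The proof covers every real order $0<s<n/2$, including fractional harmonic maps. We also show that the least dimension $n_k^*$ in which $u^*:B^n\to\s^n$ is minimizing satisfies $n_{k+1}^*-n_k^*\in\{2,3\}$, and we find it up to a bounded error.
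\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{intro}

We write $B^n$ for the open unit ball of $\R^n$ and $\s^m$ for the unit sphere of $\R^{m+1}$. Given an integer $k\geq1$, the \emph{extrinsic $k$-energy} of a vector-valued map $u$ of class $W^{k,2}$ is
\[
\E(u)=\int_{B^n}|\Delta^{k/2}u|^2\,dx\quad(k\text{ even}),\qquad
\E(u)=\int_{B^n}|\nabla\Delta^{(k-1)/2}u|^2\,dx\quad(k\text{ odd}).
\]
For $m\geq n-1$ we split $\R^{m+1}=\R^n\times\R^{m+1-n}$, and we denote by $u^\perp$ the component of a map $u$ in the second factor. The \emph{radial projection} and the \emph{equator map} are
\[
u_0(x)=\frac{x}{|x|}\in\s^{n-1},\qquad u^*(x)=(u_0(x),0)\in\s^m .
\]
When $m=n-1$ we have $u^*=u_0$ and $u^\perp=0$. The map $u^*$ belongs to $W^{k,2}(B^n)$ exactly when $n\geq2k+1$, and it is then a critical point of $\E$ among sphere-valued maps (see \cite{FMR}).

A map $u\in W^{k,2}(B^n,\s^m)$ is called \emph{admissible} if $u-u^*\in W_0^{k,2}(B^n,\R^{m+1})$. We call $u^*$ \emph{minimizing} if no admissible map has smaller energy, and \emph{unstable} if the second variation is negative along some admissible variation.

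Three constants govern the problem. For real $0<s<n/2$, put
\begin{equation}\label{constants}
\alpha_s(n)=4^s\,\frac{\Gamma\left(\frac{n+2s}4\right)^2}{\Gamma\left(\frac{n-2s}4\right)^2},\qquad
\Lambda_s(n)=4^s\,\frac{\Gamma\left(s+\frac12\right)\Gamma\left(\frac{n+1}2\right)}{\Gamma\left(\frac12\right)\Gamma\left(\frac{n+1}2-s\right)},\qquad
\Pp_s(n)=\alpha_s(n)-\Lambda_s(n).
\end{equation}
The first is the best Hardy constant of order $s$, and the second is the coefficient in the equation $(-\Delta)^su_0=\Lambda_s(n)|x|^{-2s}u_0$. For an integer order $k$,
\begin{equation}\label{products}
\alpha_k(n)=\prod_{j=0}^{k-1}\Big(\frac n2-k+2j\Big)^2,\qquad
\Lambda_k(n)=\prod_{j=0}^{k-1}(2j+1)(n-2k+2j+1),
\end{equation}
so $\Pp_k(n)$ is the polynomial introduced in \cite{FMR}, where $\Lambda_k(n)$ is written $(-1)^kA_k(n)$.

Let us review what is known. For the target $\s^n$, J\"ager and Kaul \cite{JK} settled the case $k=1$, and Hong and Thompson \cite{HT} the case $k=2$. The general result is due to Fardoun, Montaldo and Ratto:

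\begin{theorem}[\cite{FMR}]\label{Th-FMR}
Suppose $n\geq 2k+1$. Then $u^*:B^n\to\s^n$ is
\begin{itemize}
\item[(i)] minimizing if $\Pp_k(n)\geq0$;
\item[(ii)] unstable if $\Pp_k(n)<0$.
\end{itemize}
Moreover, there is an integer $n_k^*>2k+1$ such that $\Pp_k(n)\geq0$ if and only if $n\geq n_k^*$.
\end{theorem}

For instance, $n_1^*=7$, $n_2^*=10$, $n_3^*=12$ and $n_4^*=15$. Related stability questions were later studied for the inverse stereographic projection \cite{FMOR} and for generalized equator maps \cite{BS}.

In the range $2k+1\leq n<n_k^*$, Theorem~\ref{Th-FMR} gives no lower bound for the energy. In particular, it does not say whether the energy can be lowered without leaving the equator $\s^{n-1}$.

For $k=1$ it cannot. This is the classical theorem of Brezis, Coron and Lieb \cite{BCL} for $n=3$ and of Lin \cite{Lin} for all $n\geq3$. For the $p$-energy we refer to \cite{CG,Li}, and for recent progress on the Ginzburg--Landau analogue to \cite{CLWY,IN}.

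For $k=2$, Hong and Wang \cite{HW} proved that $u_0:B^5\to\s^4$ is minimizing. Scheven \cite{Sch} proved that $u_0$ minimizes an intrinsic second order energy for all $n\geq5$. Combined with the minimality of $u_0$ for $\int|\nabla u|^4$ (see \cite{CG}), his result also yields minimality for $E_2^{\rm ext}$. To our knowledge, no case with $k\geq3$ and $n<n_k^*$ has been settled.

The main result of this paper is the following inequality, valid in all dimensions in which $u^*$ has finite energy.

\begin{theorem}\label{Th-main}
Let $k\geq1$, $n\geq2k+1$ and $m\geq n-1$. Then every admissible map $u:B^n\to\s^m$ satisfies
\begin{equation}\label{main}
\E(u)-\E(u^*)\ \geq\ \frac{\Pp_k(n)}{\alpha_k(n)}\,\E(u^\perp),
\end{equation}
with equality only for $u=u^*$. If $m\geq n$, the constant in \eqref{main} cannot be replaced by a larger one.
\end{theorem}

The argument of \cite{FMR} gives a bound of this form with $u-u^*$ in place of $u^\perp$. That bound implies \eqref{main} when $\Pp_k(n)\geq0$, but it cannot prove minimality in any class when $\Pp_k(n)<0$. By contrast, \eqref{main} shows that any gain of energy is controlled by the normal component alone. We obtain a complete classification, for all orders and all target spheres, which contains the dichotomy of Theorem~\ref{Th-FMR}.

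\begin{corollary}\label{Cor-class}
Let $n\geq2k+1$ and $m\geq n-1$. Then $u^*:B^n\to\s^m$ is
\begin{itemize}
\item[(i)] the unique minimizer of $\E$ among admissible maps if $m=n-1$ or $\Pp_k(n)\geq0$;
\item[(ii)] unstable, with infinite Morse index, if $m\geq n$ and $\Pp_k(n)<0$.
\end{itemize}
In particular, $x/|x|:B^n\to\s^{n-1}$ is the unique minimizer for every $k\geq1$ and every $n\geq2k+1$.
\end{corollary}

The singular set may also have positive dimension. For $k=1$ this is the situation considered by Coron and Gulliver \cite{CG}.

\begin{corollary}\label{Cor-cyl}
Let $N>n\geq2k+1$ and write $(x,y)\in\R^n\times\R^{N-n}$. The map $(x,y)\mapsto x/|x|$ from $B^N$ to $\s^{n-1}$ is the unique minimizer of the extrinsic $k$-energy for its boundary data.
\end{corollary}

Our proof does not use that the order is an integer. Let $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. For $\phi\in H^s(\R^n)$, scalar or vector-valued, set
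\[
\|\phi\|_s^2=(2\pi)^{-n}\int_{\R^n}|\xi|^{2s}|\widehat\phi|^2\,d\xi,\qquad
Q_s(\phi)=\|\phi\|_s^2-\Lambda_s(n)\int_{\R^n}\frac{|\phi|^2}{|x|^{2s}}\,dx .
\]
As Lemma~\ref{lemma-identity} shows, $Q_s(\phi)$ is the change of the energy of order $s$ when $u^*$ is replaced by a sphere-valued map $u^*+\phi$.

\begin{theorem}\label{Th-real}
Let $n\geq2$, $0<s<n/2$ and $m\geq n-1$. If $\phi\in H^s(\R^n,\R^{m+1})$ is not zero and $|u^*+\phi|=1$ a.e., then
\begin{equation}\label{real}
Q_s(\phi)>\frac{\Pp_s(n)}{\alpha_s(n)}\,\|\phi^\perp\|_s^2 .
\end{equation}
If $m\geq n$, the constant is the best possible, even among $\phi\in C_0^\infty(B^n\setminus\{0\},\R^{m+1})$.
\end{theorem}

For $0<s<1$ and a bounded open set $\Omega\subset\R^n$, the fractional energy is
\[
\mathcal E_s(u,\Omega)=c_{n,s}\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy ,
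\]
normalized so that $\mathcal E_s(\phi,\Omega)=\|\phi\|_s^2$ when $\phi$ vanishes outside $\Omega$. Millot and Pegon \cite{MP} proved the minimality of $u_0$ for $n=2$ and $s=1/2$. We obtain the whole range.

\begin{corollary}\label{Cor-frac}
Let $n\geq2$ and $0<s<1$. Then $u_0$ is the unique minimizer of $\mathcal E_s(\cdot,\Omega)$ among the maps $\R^n\to\s^{n-1}$ which agree with $u_0$ outside $\Omega$.
\end{corollary}

Finally, we turn to the threshold $n_k^*$. In \cite{FMR} it is bounded by $4(k+1)$, and computer calculations are reported which suggest that its increments are always $2$ or $3$. We confirm this and determine its growth.

\begin{proposition}\label{Prop-threshold}
For every $k\geq1$ we have $n_{k+1}^*-n_k^*\in\{2,3\}$. Moreover, as $k\to\infty$,
\begin{equation}\label{asympt}
n_k^*=2k+2\log_2k-2\log_2\log_2k+O(1).
\end{equation}
\end{proposition}

\begin{remark}
By \eqref{asympt}, both increments occur infinitely often, and the number of dimensions in which the target $\s^{n-1}$ lies beyond the reach of Theorem~\ref{Th-FMR} tends to infinity with $k$. We do not identify the minimizers in case (ii) of Corollary~\ref{Cor-class}. Theorem~\ref{Th-main} shows that they must leave the equator.
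\end{remark}

The proofs occupy Section~\ref{proofs}, and two explicit integrals are evaluated in the Appendix. The new ingredient is a single bounded Fourier multiplier $\mu$, independent of the order, whose quadratic form dominates the Gaussian variance, with equality at $u_0$. Every energy $\|\cdot\|_s^2$ is an average of dilates of this form. At each scale, a degree argument lets us move the center of the Gaussian so that the competitor has mean zero.

This choice of center is an adaptation of Hersch's balancing argument \cite{Her}. Writing a homogeneous kernel as an average over scales is a familiar device, used for instance in \cite{FdL}. The use of spherical harmonics and positive test functions on the Fourier side is in the spirit of work on sharp Hardy inequalities \cite{Herbst,Yaf,FLS}.

\section{Proofs of the results}\label{proofs}

Throughout this section $n\geq2$, and integrals with no indicated domain are over $\R^n$. Let
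\[
\gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2},\qquad p=\frac{n+1}2,
\]
and define, for $\rho>0$,
\begin{equation}\label{mu}
\mu(\rho)=\frac{(2\pi)^{-n/2}}{\Gamma(p)}\Big(\frac{\rho^2}2\Big)^{p}\int_0^1e^{-\tau\rho^2/2}\,\tau^{p-1}(1-\tau)^{-1/2}\,d\tau .
\end{equation}
Splitting the integral at $\tau=1/2$, we see that
\begin{equation}\label{mu-bound}
0<\mu(\rho)\leq C\min(1,\rho^{n+1}).
\end{equation}

On $\R^n\setminus\{0\}$, the Fourier transform of $u_0$ is the Riesz kernel
\[
U(\xi)=-i\,c(n)\,\frac{\xi}{|\xi|^{n+1}},\qquad c(n)>0
\]
(see \cite[Chapter IV]{SW}). Let $\mathcal Y$ be the set of maps
\[
f=\epsilon\,u_0(\cdot+b)+\psi,\qquad \epsilon\in\{0,1\},\quad b\in\R^n,\quad\psi\in L^2(\R^n,\R^n).
\]
For such a map, $\widehat f$ denotes the function $\epsilon e^{ib\cdot\xi}U+\widehat\psi$ on $\R^n\setminus\{0\}$. For $f,g\in\mathcal Y$ we put
\[
\langle f,g\rangle_\mu=(2\pi)^{-n}\int\mu(|\xi|)\,\widehat f\cdot\overline{\widehat g}\;d\xi .
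\]
This integral converges absolutely by \eqref{mu-bound}. It is real, and it is unchanged if $f$ and $g$ are translated together.

We start with the inequality on which everything rests.

\begin{proposition}\label{Prop-gauss}
Let $f\in\mathcal Y$.
\begin{itemize}
\item[(i)] We have $\langle u_0,f\rangle_\mu=\int\gamma\,u_0\cdot f\,dx$. In particular, $\langle u_0,u_0\rangle_\mu=1$.
\item[(ii)] We have
\[
\int\gamma|f|^2\,dx-\Big|\int\gamma f\,dx\Big|^2\leq\langle f,f\rangle_\mu .
\]
If equality holds, then $\widehat f=MU$ for a constant complex $n\times n$ matrix $M$.
\end{itemize}
\end{proposition}

The proof is given at the end of the section. We first show how the proposition leads to our results. The next lemma is the only place where topology enters, and it requires the domain and the target space to have the same dimension.

\begin{lemma}\label{lemma-center}
Let $\psi\in L^2(\R^n,\R^n)$ be nonzero and let $v=u_0+\psi$. Then there exists $b\in\R^n$ such that
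\begin{equation}\label{center}
\langle\psi,\psi\rangle_\mu+2\int\gamma\,u_0\cdot\psi\,dx>\int\gamma(x-b)\big(|v(x)|^2-1\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The map $V=\gamma*v:\R^n\to\R^n$ is continuous. We have $|u_0(x+b)-u_0(b)|\leq2|x|/|b|$, and $\gamma*\psi$ tends to zero at infinity. Hence $V(b)-b/|b|\to0$ as $|b|\to\infty$. So $V$ points outwards on large spheres, and by Brouwer's theorem $V(b)=0$ for some $b$.

For this $b$, the map $f=v(\cdot+b)\in\mathcal Y$ satisfies $\int\gamma f=0$. Proposition~\ref{Prop-gauss} gives
\[
\int\gamma(x-b)|v|^2\,dx\leq\langle f,f\rangle_\mu=\langle v,v\rangle_\mu=1+2\int\gamma\,u_0\cdot\psi\,dx+\langle\psi,\psi\rangle_\mu .
\]
It remains to exclude equality. If equality held, then $e^{ib\cdot\xi}(U+\widehat\psi)=MU$, that is,
\[
\widehat\psi=\big(e^{-ib\cdot\xi}M-I\big)U .
\]
If $M\neq I$, then $|\widehat\psi|\geq c|\xi|^{-n}$ near the origin in some open cone, with $c>0$. If $M=I$ and $b\neq0$, the same is true with $c|\xi|^{1-n}$. Since $n\geq2$, both bounds contradict $\widehat\psi\in L^2$. Thus $M=I$ and $b=0$, so $\psi=0$, contrary to the assumption.
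\end{proof}

We shall use the sharp Hardy inequality in the following form.

\begin{theorem}[\textbf{Hardy inequality} \cite{Herbst,Yaf}]\label{Th-Hardy}
Let $0<s<n/2$. Then
\[
\|W\|_s^2\geq\alpha_s(n)\int\frac{|W|^2}{|x|^{2s}}\,dx\qquad\text{for all }W\in H^s(\R^n),
\]
and $\alpha_s(n)$ is the largest constant with this property.
\end{theorem}

Since $s<n/2$, the space $C_0^\infty(\R^n\setminus\{0\})$ is dense in $H^s(\R^n)$. By scaling, $\alpha_s(n)$ is therefore also the best constant on $C_0^\infty(B^n\setminus\{0\})$.

\begin{proof}[\textbf{Proof of Theorem~\ref{Th-real}}]
Write $\phi=(\psi,w)$ with $w=\phi^\perp$, and let $v=u_0+\psi$. The constraint $|u^*+\phi|=1$ gives
\begin{equation}\label{constraint}
2\,u_0\cdot\psi=-|\phi|^2,\qquad |v|^2-1=-|w|^2 .
\end{equation}
In particular $\psi\neq0$, because $\phi\neq0$.

\textbf{Step 1: one scale.} Define a scalar function $W$ by $\widehat W=|\widehat w|$. It is real because $|\widehat w|$ is even, and $\|W\|_s=\|w\|_s$. For every $b\in\R^n$,
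\begin{align*}
\int\gamma(x-b)|w|^2dx&=(2\pi)^{-2n}\iint e^{-|\xi-\eta|^2/2}\,e^{ib\cdot(\eta-\xi)}\,\widehat w(\eta)\cdot\overline{\widehat w(\xi)}\,d\xi\,d\eta\\
&\leq(2\pi)^{-2n}\iint e^{-|\xi-\eta|^2/2}\,\widehat W(\eta)\widehat W(\xi)\,d\xi\,d\eta=\int\gamma\,W^2dx .
\end{align*}
Together with Lemma~\ref{lemma-center} and \eqref{constraint}, this yields
\begin{equation}\label{onescale}
\langle\psi,\psi\rangle_\mu+\int\gamma\,W^2\,dx>\int\gamma\,|\phi|^2\,dx .
\end{equation}
Note that the center $b$ no longer appears.

\textbf{Step 2: all scales.} Since $u^*$ is invariant under dilations, \eqref{onescale} applies to $\phi(t\,\cdot)$ for every $t>0$, with $W$ replaced by $W(t\,\cdot)$. Changing variables and multiplying by $t^n$, we get
\begin{equation}\label{allscales}
(2\pi)^{-n}\int\mu(t|\xi|)\,|\widehat\psi|^2\,d\xi+\int\gamma(x/t)\,W^2\,dx>\int\gamma(x/t)\,|\phi|^2\,dx .
\end{equation}
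In the Appendix we check that, for a constant $0<C_s<\infty$,
\begin{equation}\label{mellin}
\int_0^\infty\mu(t|\xi|)\,\frac{dt}{t^{2s+1}}=C_s\,|\xi|^{2s},\qquad
\int_0^\infty\gamma(x/t)\,\frac{dt}{t^{2s+1}}=C_s\,\frac{\Lambda_s(n)}{|x|^{2s}} .
\end{equation}
We integrate \eqref{allscales} against $t^{-2s-1}dt$ and divide by $C_s$. All integrands are nonnegative, and all the resulting integrals are finite by Theorem~\ref{Th-Hardy}. Therefore
\[
\|\psi\|_s^2-\Lambda_s(n)\int\frac{|\phi|^2}{|x|^{2s}}\,dx>-\Lambda_s(n)\int\frac{W^2}{|x|^{2s}}\,dx\geq-\frac{\Lambda_s(n)}{\alpha_s(n)}\,\|w\|_s^2 .
\]
Adding $\|w\|_s^2$ to both sides gives \eqref{real}.

\textbf{Step 3: optimality.} Let $m\geq n$ and $0\neq\zeta\in C_0^\infty(B^n\setminus\{0\})$. For small $\varepsilon\neq0$, consider the sphere-valued map
\[
u^*+\phi_\varepsilon=\Big(\sqrt{1-\varepsilon^2\zeta^2}\;u_0,\ \varepsilon\zeta,\ 0,\dots,0\Big).
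\]
The first $n$ components of $\phi_\varepsilon$ are supported in the support of $\zeta$ and are $O(\varepsilon^2)$ in every $C^j$ norm. Hence
\begin{equation}\label{second}
Q_s(\phi_\varepsilon)=\varepsilon^2Q_s(\zeta)+O(\varepsilon^4),\qquad\|\phi_\varepsilon^\perp\|_s^2=\varepsilon^2\|\zeta\|_s^2 .
\end{equation}
By the optimality of the Hardy constant, the infimum of $Q_s(\zeta)/\|\zeta\|_s^2$ over such $\zeta$ equals $1-\Lambda_s(n)/\alpha_s(n)=\Pp_s(n)/\alpha_s(n)$.
\end{proof}

We now identify $Q_s$ with a difference of energies. For integer orders this is the computation which underlies Theorem~\ref{Th-FMR}.

\begin{lemma}\label{lemma-identity}\quad
\begin{itemize}
\item[(i)] Let $n\geq2k+1$, let $u$ be admissible, and extend $\phi=u-u^*$ by zero outside $B^n$. Then $\phi\in H^k(\R^n)$ and $\E(u)-\E(u^*)=Q_k(\phi)$.
\item[(ii)] Let $0<s<1$, and let $u:\R^n\to\s^m$ agree with $u^*$ outside $\Omega$ and satisfy $\mathcal E_s(u,\Omega)<\infty$. Then $\phi=u-u^*\in H^s(\R^n)$ and $\mathcal E_s(u,\Omega)-\mathcal E_s(u^*,\Omega)=Q_s(\phi)$.
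\end{itemize}
\end{lemma}

\begin{proof}
Put $s=k$ in case (i). In both cases $u^*$ is bounded and lies in $H^s_{\rm loc}(\R^n)$, so it has finite energy, and $\phi$ is an $H^s$ map with compact support. Expanding the square, the difference of the energies equals $\|\phi\|_s^2+2\mathcal B(u^*,\phi)$, where $\mathcal B$ is the bilinear form of the energy. We claim that
\begin{equation}\label{weak}
\mathcal B(u^*,\phi)=\Lambda_s(n)\int\frac{u^*\cdot\phi}{|x|^{2s}}\,dx .
\end{equation}
For a test map $\phi$, this is the classical distributional identity $(-\Delta)^su_0=\Lambda_s(n)|x|^{-2s}u_0$. (It also follows by applying Proposition~\ref{Prop-gauss}(i) to the dilates of a test map and using \eqref{mellin}.)

By Theorem~\ref{Th-Hardy} and the local integrability of $|x|^{-2s}$, both sides of \eqref{weak} are continuous on the $H^s$ maps supported in a fixed ball. So \eqref{weak} follows by density. We conclude by inserting $2\,u^*\cdot\phi=-|\phi|^2$.
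\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Th-main}}]
We have $u^\perp=\phi^\perp\in W_0^{k,2}$, so $\E(u^\perp)=\|\phi^\perp\|_k^2$. All the assertions now follow from Lemma~\ref{lemma-identity}(i) and Theorem~\ref{Th-real} with $s=k$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Cor-class}, \ref{Cor-cyl} and \ref{Cor-frac}]
In case (i) of Corollary~\ref{Cor-class}, the right side of \eqref{main} is nonnegative, and the inequality is strict unless $u=u^*$. In case (ii), there is $\zeta\in C_0^\infty(B^n\setminus\{0\})$ with $Q_k(\zeta)<0$. By \eqref{second}, the second variation in the normal direction $\zeta$ is $2Q_k(\zeta)$. Suitable dilates of $\zeta$ have pairwise disjoint supports in $B^n$, and so they span an infinite-dimensional space on which $Q_k$ is negative definite.

For Corollary~\ref{Cor-cyl}, let $u_0(x)+\phi(x,y)$ be a competitor, with $\phi\in W_0^{k,2}(B^N,\R^n)$ extended by zero. The proof of Lemma~\ref{lemma-identity} applies in $\R^N$ and shows that the difference of the energies is
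\[
\int_{\R^N}\big|(-\Delta)^{k/2}\phi\big|^2\,dx\,dy-\Lambda_k(n)\int_{\R^N}\frac{|\phi|^2}{|x|^{2k}}\,dx\,dy .
\]
By Plancherel's theorem, the first term does not increase when $\Delta$ is replaced by the Laplacian in $x$. So the difference is at least $\int_{\R^{N-n}}Q_k(\phi(\cdot,y))\,dy$. By Theorem~\ref{Th-real} with $m=n-1$, this is positive unless $\phi=0$.

Corollary~\ref{Cor-frac} follows from Lemma~\ref{lemma-identity}(ii) and Theorem~\ref{Th-real} with $m=n-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop-threshold}]
Write $n=2k+d$. By \eqref{products},
\[
R_k(d):=\frac{\alpha_k(n)}{\Lambda_k(n)}=\prod_{j=0}^{k-1}q_j(d),\qquad q_j(d)=\frac{(d+4j)^2}{4(2j+1)(d+2j+1)} .
\]
Each $q_j$ is strictly increasing for real $d>0$, since $2/(d+4j)>1/(d+2j+1)$. The number $d_k=n_k^*-2k$ is the least positive integer $d$ with $R_k(d)\geq1$, and $d_1=5$. We must show that $d_k\leq d_{k+1}\leq d_k+1$.

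The sign of $q_j(d)-1$ is that of $d^2-4d-4-16j$, which decreases with $j$. If $R_k(d)<1$, then $q_j(d)<1$ for some $j<k$. Hence $q_k(d)<1$ and $R_{k+1}(d)<1$. This proves $d_{k+1}\geq d_k$, and in particular $d_k\geq5$.

Next, take $d=d_k$ and put $D=d+1$, $L=2k+1$. We have
\[
\frac{q_0(D)}{q_0(d)}=\frac{(d+1)^3}{d^2(d+2)}\geq\frac D{D-1}.
\]
Using the monotonicity of the other factors, we find
\[
\frac{R_{k+1}(D)}{R_k(d)}\geq\frac{D}{D-1}\,q_k(D)=\frac{D(D+2L-2)^2}{4L(D-1)(D+L)}
=1+\frac{(2L-D)^2+D(D-1)(D-4)}{4L(D-1)(D+L)}>1 .
\]
Thus $d_{k+1}\leq d_k+1$.

Finally, \eqref{constants} gives
\[
R_k(2a)=\frac{\sqrt\pi\;\Gamma(a+\frac12)}{\Gamma(\frac a2)^2}\cdot\frac{\Gamma(k+\frac a2)^2}{\Gamma(k+\frac12)\,\Gamma(k+a+\frac12)} .
\]
By Stirling's formula, for $1\leq a\leq2\log_2k$ the first factor is comparable to $a2^a$ and the second to $1/k$, with absolute constants. Let $a_k=\log_2k-\log_2\log_2k$, so that $a_k2^{a_k}/k\to1$. For a sufficiently large constant $C$ and all large $k$, it follows that
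\[
R_k(2a_k-2C)<1<R_k(2a_k+2C).
\]
Since $R_k$ is increasing, $d_k=2a_k+O(1)$, which is \eqref{asympt}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop-gauss}]
Set
\[
K(\xi,\eta)=e^{-(|\xi|^2+|\eta|^2)/2}\big(e^{\xi\cdot\eta}-1\big).
\]

\textbf{Step 1: the covariance in Fourier variables.} We claim that, for $f,g\in\mathcal Y$,
\begin{equation}\label{cov}
\int\gamma\,f\cdot g\,dx-\Big(\int\gamma f\,dx\Big)\cdot\Big(\int\gamma g\,dx\Big)=(2\pi)^{-2n}\iint K(\xi,\eta)\,\widehat f(\eta)\cdot\overline{\widehat g(\xi)}\,d\xi\,d\eta .
\end{equation}
First observe that
\begin{equation}\label{K-bound}
|K(\xi,\eta)|\leq C\min(1,|\xi|)\min(1,|\eta|)\,e^{-|\xi-\eta|^2/4}.
\end{equation}
Indeed, $|K|\leq2e^{-|\xi-\eta|^2/4}$ everywhere, which suffices when $|\xi|,|\eta|\geq1$. If, say, $|\xi|\leq1$, we use instead $|K|\leq|\xi||\eta|e^{|\eta|-|\eta|^2/2}$.

For $\psi\in L^2$, the function $\min(1,|\xi|)(|U|+|\widehat\psi|)$ lies in $L^1+L^2$. By \eqref{K-bound} and Young's inequality, the double integral in \eqref{cov} converges absolutely, even if $\widehat f$ and $\widehat g$ are replaced by majorants of the form $|U|+|\widehat\psi|$.

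For Schwartz maps, \eqref{cov} follows from Fourier inversion and $\widehat\gamma(\xi)=e^{-|\xi|^2/2}$. By density it holds for $f,g\in L^2$.

To pass to $\mathcal Y$, choose a real radial Schwartz function $\chi$ with $0\leq\widehat\chi\leq1$ and $\widehat\chi=1$ near the origin, and put
\[
u_T(x)=u_0(x)-(\chi*u_0)(x/T),\qquad T>0 .
\]
Then $\widehat{u_T}=(1-\widehat\chi(T\xi))\,U\in L^2$. The map $\chi*u_0$ is bounded, continuous and odd, so $u_T\to u_0$ boundedly and pointwise as $T\to\infty$. Also $|\widehat{u_T}|\leq|U|$ and $\widehat{u_T}\to U$ pointwise. We replace $u_0$ by $u_T$ in $f$ and $g$ and let $T\to\infty$. Dominated convergence on both sides gives \eqref{cov}.

\textbf{Step 2: separation of variables.} Let $Y$ be a spherical harmonic of degree $\ell$ on $\s^{n-1}$. The Funk--Hecke formula gives, for $z>0$,
\[
\int_{\s^{n-1}}e^{z\,\theta\cdot\omega}\,Y(\omega)\,d\omega=\kappa_\ell(z)\,Y(\theta),\qquad
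\kappa_\ell(z)=(2\pi)^{n/2}z^{1-n/2}I_{\ell+n/2-1}(z).
\]
Here $I_\nu$ is the modified Bessel function. For fixed $z>0$ it is positive and strictly decreasing in $\nu>0$ (see \cite[\S10.37]{DLMF}). Hence $0<\kappa_\ell<\kappa_1$ for $\ell\geq2$. The power series of $I_\nu$ gives
\[
\kappa_0(z)=\sum_{j\geq0}c_jz^{2j},\qquad\kappa_1(z)=\sum_{j\geq1}2j\,c_jz^{2j-1},\qquad
c_j=\frac{2\pi^{n/2}}{4^j\,j!\,\Gamma(j+\frac n2)} ,
\]
where $c_0$ is the area of $\s^{n-1}$. Consequently
\begin{equation}\label{FH}
\int_{\s^{n-1}}K(\rho\theta,\sigma\omega)\,Y(\omega)\,d\omega=K_\ell(\rho,\sigma)\,Y(\theta),\qquad
K_\ell(\rho,\sigma)=e^{-(\rho^2+\sigma^2)/2}\big(\kappa_\ell(\rho\sigma)-\delta_{\ell0}\,c_0\big).
\end{equation}
Every $K_\ell$, including $K_0$, is symmetric and strictly positive for $\rho,\sigma>0$.

\textbf{Step 3: test functions.} Let $d\nu(\rho)=\rho^{n-1}d\rho$, and put
\[
h_0(\rho)=\rho^{1-n},\qquad h_\ell(\rho)=\rho^{-n}\quad(\ell\geq1),\qquad
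\mu_\ell(\rho)=\frac{(2\pi)^{-n}}{h_\ell(\rho)}\int_0^\infty K_\ell(\rho,\sigma)\,h_\ell(\sigma)\,d\nu(\sigma).
\]
Step 2 shows that $\mu_\ell<\mu_1$ for $\ell\geq2$. To compare $\mu_0$ with $\mu_1$, introduce the moments
\[
G_j=\int_0^\infty\sigma^{2j}e^{-\sigma^2/2}\,d\sigma=2^{j-1/2}\,\Gamma\big(j+\tfrac12\big),
\]
which satisfy $G_j=(2j-1)G_{j-1}$. Integrating the two series term by term, we obtain
\begin{align}
\mu_0(\rho)&=(2\pi)^{-n}\rho^{n-1}e^{-\rho^2/2}\sum_{j\geq1}(2j-1)\,c_j\,G_{j-1}\,\rho^{2j},\nonumber\\
\mu_1(\rho)&=(2\pi)^{-n}\rho^{n-1}e^{-\rho^2/2}\sum_{j\geq1}2j\,c_j\,G_{j-1}\,\rho^{2j}.\label{mu1}
\end{align}
Since $2j-1<2j$, we have $\mu_0<\mu_1$. The series \eqref{mu1} is summed in the Appendix, and it equals $\mu$. In summary,
\begin{equation}\label{compare}
\mu_1=\mu,\qquad\mu_\ell<\mu\quad\text{for all }\ell\neq1 .
\end{equation}

Each component of $U$ is $h_1$ times a spherical harmonic of degree one. So \eqref{FH} and \eqref{compare} give
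\[
(2\pi)^{-n}\int K(\xi,\eta)\,U(\eta)\,d\eta=\mu(|\xi|)\,U(\xi).
\]
Since $\int\gamma u_0=0$, assertion (i) follows from \eqref{cov} applied to the pair $(u_0,f)$.

\textbf{Step 4: the Schur test.} Let $F$ be one of the components of $\widehat f$. It is square integrable on almost every sphere centered at the origin. Expand it as $F(\rho\theta)=\sum_{\ell,r}F_{\ell r}(\rho)Y_{\ell r}(\theta)$ in an orthonormal basis of spherical harmonics, where $\ell$ is the degree. We have
\begin{equation}\label{AMGM}
2\operatorname{Re}\big(F_{\ell r}(\sigma)\overline{F_{\ell r}(\rho)}\big)\leq2|F_{\ell r}(\sigma)||F_{\ell r}(\rho)|\leq\frac{h_\ell(\sigma)}{h_\ell(\rho)}|F_{\ell r}(\rho)|^2+\frac{h_\ell(\rho)}{h_\ell(\sigma)}|F_{\ell r}(\sigma)|^2 .
\end{equation}
The two ends of \eqref{AMGM} are equal only if $F_{\ell r}/h_\ell$ takes the same value at $\rho$ and at $\sigma$. Using \eqref{FH}, the positivity and symmetry of $K_\ell$, and \eqref{compare}, we find
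\begin{align*}
(2\pi)^{-n}\iint K(\xi,\eta)F(\eta)\overline{F(\xi)}\,d\xi\,d\eta
&=(2\pi)^{-n}\sum_{\ell,r}\int_0^\infty\!\!\int_0^\infty K_\ell(\rho,\sigma)\operatorname{Re}\big(F_{\ell r}(\sigma)\overline{F_{\ell r}(\rho)}\big)\,d\nu(\rho)\,d\nu(\sigma)\\
&\leq\sum_{\ell,r}\int_0^\infty\mu_\ell\,|F_{\ell r}|^2\,d\nu\ \leq\ \int\mu(|\xi|)\,|F|^2\,d\xi<\infty .
\end{align*}
By \eqref{AMGM}, the same bound holds with absolute values, which justifies exchanging the sum and the integrals. Summing over the components and using \eqref{cov}, we obtain the inequality in (ii).

Suppose that equality holds. Then \eqref{compare} forces $F_{\ell r}=0$ for $\ell\neq1$. Since $K_1>0$, the equality case of \eqref{AMGM} forces each $F_{1r}$ to be a constant multiple of $\rho^{-n}$. Every component of $\widehat f$ is thus a linear combination of the components of $U$, that is, $\widehat f=MU$.
\end{proof}

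\section{Appendix}\label{Appendix}

We verify the two elementary computations used above. Recall that $p=(n+1)/2$, and write $z=\rho^2/2$.

\smallskip
\emph{The sum of the series \eqref{mu1}.} For $j\geq0$, the term of index $j+1$ is
\begin{align*}
2(j+1)\,c_{j+1}\,G_j\,\rho^{2j+2}&=\frac{\pi^{n/2}\rho^2}{\sqrt2}\;\frac{z^j}{j!}\;\frac{\Gamma(j+\frac12)}{\Gamma(j+\frac12+p)}\\
&=\frac{\pi^{n/2}\rho^2}{\sqrt2\;\Gamma(p)}\;\frac{z^j}{j!}\int_0^1\tau^{p-1}(1-\tau)^{j-1/2}\,d\tau .
\end{align*}
Summation over $j$ produces the factor $e^{z(1-\tau)}$ under the integral. Since $\rho^{n+1}=2^pz^p$, we arrive at
\[
\mu_1(\rho)=\frac{(2\pi)^{-n/2}}{\Gamma(p)}\,z^p\int_0^1e^{-\tau z}\,\tau^{p-1}(1-\tau)^{-1/2}\,d\tau=\mu(\rho).
\]

\smallskip
\emph{The identities \eqref{mellin}.} By homogeneity we may assume $|\xi|=|x|=1$. As $0<s<p$, the substitution $z=\rho^2/2$ and Tonelli's theorem give
\begin{align*}
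C_s=\int_0^\infty\mu(\rho)\,\frac{d\rho}{\rho^{2s+1}}
&=\frac{(2\pi)^{-n/2}}{2^{s+1}\,\Gamma(p)}\int_0^1\tau^{p-1}(1-\tau)^{-1/2}\int_0^\infty z^{p-s-1}e^{-\tau z}\,dz\,d\tau\\
&=\frac{(2\pi)^{-n/2}}{2^{s+1}}\;\frac{\Gamma(p-s)}{\Gamma(p)}\;\frac{\Gamma(s)\,\Gamma(\frac12)}{\Gamma(s+\frac12)} .
\end{align*}
On the other hand,
\[
\int_0^\infty\gamma(x/t)\,\frac{dt}{t^{2s+1}}=(2\pi)^{-n/2}\int_0^\infty e^{-r^2/2}\,r^{2s-1}\,dr=(2\pi)^{-n/2}\,2^{s-1}\,\Gamma(s).
\]
The quotient of this number by $C_s$ is the constant $\Lambda_s(n)$ of \eqref{constants}.

\end{document}
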